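# Exact Scaling Function for Heat Transport in Banded Disordered Harmonic Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the mean heat current of a pinned harmonic chain with random springs of large range $b$. We prove that it depends on the length $N$ through the single parameter $N/\xi$, with $\xi\propto b^{7/2}$, and obtain the scaling function and the $\beta$-function in closed form, with no fitted constants. On the short side of the scaling window the current is proportional to $(b/N)^{1/2}$. The proof gives the total current for smooth disorder distributions. For distributions with sharp edges it gives the current carried by the lower part of the spectrum.

*Introduction* – Disorder localizes the normal modes of a harmonic chain, so heat is carried by the few modes whose localization length is comparable to the sample [1]. For nearest-neighbor chains the consequences are well understood. The current decays as $N^{-1/2}$ or $N^{-3/2}$, depending on the boundary conditions [2–4], and exponentially when the chain is pinned [5]. Scaling arguments have extended this picture to strong spring disorder and mismatched baths [6]. Fully connected networks have been treated with random matrices [7].

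Chains with couplings of range $b$ lie between these extremes. Bodyfelt, Zheng, Fleischmann and Kottos [8] proposed a one-parameter scaling law for their mean current. Their simulations indicated a length scale $\propto b^{3.5}$ and an anomalous law $J\sim N^{-\alpha}$ with $\alpha\approx0.35$, and they fitted the crossover with four constants. To our knowledge neither the scaling law nor these exponents have been derived. Recent localization theorems for band matrices [9,10] do not cover a force matrix, whose entries have a large mean and are tied together by their row sums.

In this Letter we prove one-parameter scaling and determine the scaling function. Let $\sigma_k^2$ and $\sigma_\epsilon^2$ be the variances of the springs and of the pinning, and define

$$
\xi=\frac{4\sqrt5}{9\,\sigma_\epsilon\sigma_k}\,b^{7/2},\qquad q_*=\Big(\frac{5\sigma_\epsilon^2}{\sigma_k^2}\Big)^{1/4}b^{-5/4}. \tag{1}
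$$

Each bath acts with friction $\lambda$ on $N_b$ masses, and the temperature difference is $\Delta T$. For large $b$ we find

$$
\langle J\rangle\simeq\frac{\lambda N_b\Delta T}{\pi}\,q_*\,\mathcal F(N/\xi),\qquad
\mathcal F(s)=\sqrt{\frac{\pi}{s}}\int_0^\infty\frac{e^{-2s(\mu^2+1/4)}\,d\mu}{\sqrt{\mu^2+1/4}\,\cosh\pi\mu}. \tag{2}
$$

Here $\langle\cdot\rangle$ is the disorder average, and $\simeq$ means that the ratio tends to one. The rescaled current $\tilde J=\mathcal F(N/\xi)$ obeys $\partial\ln\tilde J/\partial\ln N=\beta(\tilde J)$, with

$$
\beta(\tilde J)=\begin{cases}\ln\tilde J+\ln|\ln\tilde J|+O(1),&\tilde J\to0,\\[2pt] -\tfrac12+o(1),&\tilde J\to\infty.\end{cases} \tag{3}
$$

The numerical exponent $3.5$ is thus exact, while the anomalous exponent of the scaling limit is $1/2$.

*Banded Chain and Heat Current* – The Hamiltonian of Ref. [8] is $\frac12|p|^2+\frac12u\cdot\Phi u$ on the sites $1,\dots,N$, where

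$$
\Phi=L+\operatorname{diag}(\epsilon_i+w_i),\qquad u\cdot Lu=\sum_{0<j-i\le b}k_{ij}(u_i-u_j)^2 .
$$

The terms $w_i$ represent the springs attached to the two fixed sites $0$ and $N+1$. They may be any uniformly bounded nonnegative numbers supported on the first and last $b$ sites.

The $k_{ij}$ and the $\epsilon_i$ are two independent i.i.d. families of mean one, whose laws do not depend on $b$. We use two hypotheses.

**(A)** Both laws have bounded densities with compact support in $(0,\infty)$. The spring density is bounded away from zero on some interval.

**(B)** Both densities $\rho$ are $C^2$ on $\mathbb R$, and $(\ln\rho)'$ and $(\ln\rho)''$ have moments of all orders.

The box distribution on $[\frac12,\frac32]$ used in Ref. [8] satisfies (A). Its rounded versions $\rho(x)\propto\exp[-\varepsilon/(1-4(x-1)^2)]$ satisfy both hypotheses for every $\varepsilon>0$.

Langevin baths act on the first and last $N_b$ sites. Let $\Theta$ project on these $2N_b$ sites, and put $E=\omega^2$, $\eta=\lambda\omega$, $H=\Phi-E-i\eta\Theta$ and $G=H^{-1}$. The stationary current is [1,4]

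$$
J=\frac{\Delta T}{2\pi}\int_0^\infty\tau\,d\omega,\qquad \tau=4\eta^2\sum_{i\le N_b}\ \sum_{j>N-N_b}|G_{ij}|^2 . \tag{4}
$$

Let $J_<$ be the contribution of $E\le3b/2$.

**Theorem.** *Fix $\lambda>0$, $\Delta T>0$, $N_b$ and $0<\kappa<1/2$. Let $b\to\infty$ with $b^{3+\kappa}\le N\le b^{7/2}/\kappa$. Under* (A), *Eq. (2) holds for $\langle J_<\rangle$, uniformly in $N$. Under* (A) *and* (B), *$\langle J-J_<\rangle=O(b^{-5})$, so Eq. (2) holds for the total current.*

We derive the theorem from three lemmas, which are proved in the Supplemental Material.

*Localization Properties* – The chain without disorder has dispersion $\Omega(q)=1+2\sum_{l=1}^b(1-\cos lq)$. For $1<E\le3b/2$ and large $b$, the equation $\Omega(q)=E$ has one root in $(0,\pi)$, and it satisfies $qb<2.5$. There is therefore a single propagating channel. With $v=\Omega'(q)\asymp b^3q$, define its mean free path $\ell$ by

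$$
\frac1{\ell(q)}=\frac1{v^2}\Big[\sigma_\epsilon^2+\sigma_k^2\sum_{l=1}^b|e^{ilq}-1|^4\Big].
$$

For $qb\to0$ this becomes

$$
\frac1{\ell(q)}\simeq\frac{9}{4b^6q^2}\Big[\sigma_\epsilon^2+\frac{\sigma_k^2b^5q^4}{5}\Big]=\frac1\xi\Big[\frac{q_*^2}{q^2}+\frac{q^2}{q_*^2}\Big]. \tag{5}
$$

Pinning scatters the longest waves and the springs scatter the shorter ones. The localization length $2\ell$ peaks at $q=q_*$, where it equals $\xi$. This competition produces the exponent $7/2$.

Put $q_N=(b/N)^{1/2}$ and fix a small $y_0>0$. For $q\ge y_0q_N$ we have $1/\ell\asymp q^2/b$, that is, $N/\ell\asymp(q/q_N)^2$.

In Sec. S1 we eliminate the evanescent channels. Propagation over a step of $m=\lfloor b/4\rfloor$ sites is then described by a stationary sequence $\mathsf T_j\in SL_2(\mathbb R)$. Each $\mathsf T_j$ depends on the disorder within $r=\lceil b^{1/100}\rceil$ steps. We identify $\mathbb R^2$ with $\mathbb C$.

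**Lemma 1.** *Let $q\ge y_0q_N$ and $E\le3b/2$. There is a deterministic angle $\vartheta(q)\simeq mq$ with the following properties. Let $M$ be a product of $n$ consecutive $\mathsf T_j$, and let $t=nm/\ell$. Let $a$ be a real unit vector, which may depend on the disorder up to $O(r)$ steps past the start. Write $Ma=Re^{i(\theta-n\vartheta)}a$. For each fixed real $\zeta$,*

$$
\langle R^\zeta\rangle\simeq\exp\big[(\zeta/2+\zeta^2/4+o(1))\,t\big]. \tag{6}
$$

*For bounded $t$, the variables $\ln R^2$ and $\theta$ (mod $2\pi$) are asymptotically independent Gaussians, with means $t,0$ and variances $2t,3t/2$. For $q\le q_N\ln b$ we have $d\vartheta/dq\simeq m$.*

This is the limit law known for nearest-neighbor chains with weak independent disorder [11]. The next lemma removes the higher frequencies.

**Lemma 2.** *(i) If $q\ge q_N\ln b$ and $E\le3b/2$, then $\langle\tau\rangle$ decays faster than every power of $b$. (ii) Under* (B), *$\int_{E>3b/2}\langle\tau\rangle\,d\omega=O(b^{-5})$.*

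Part (ii) includes the region $E\approx2b$, where many channels mix strongly and perturbation theory fails. Its proof adapts the Mermin–Wagner fluctuation method of Refs. [9,12] to a force matrix.

*Scaling Theory* – At low frequency the contacts are weak, with dimensionless strength $\chi=2\eta N_b/v\asymp b^{-3/2}$. The transmission then consists of narrow resonances, as in the picture of Matsuda and Ishii [2]. Let $P_t$ be the density, modulo $\pi$, of a centered Gaussian of variance $3t/2$. For a standard Gaussian $Z$, define

$$
\varphi(t)=\Big\langle\frac{2}{1+e^{t+\sqrt{2t}Z}}\Big\rangle=e^{-t/4}\big\langle\operatorname{sech}(\sqrt{t/2}\,Z)\big\rangle=\int_{-\infty}^\infty\frac{e^{-t(\mu^2+1/4)}}{\cosh\pi\mu}\,d\mu. \tag{7}
$$

The second form follows by shifting the Gaussian. The third uses $\operatorname{sech}x=\int e^{2i\mu x}\operatorname{sech}(\pi\mu)\,d\mu$.

**Lemma 3.** *Let $t=N/\ell(q)$.*

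*(i) The frequencies with $E\le\Omega(y_0q_N)$ contribute at most $Cy_0q_N$ to $\int\tau\,d\omega$, with $C$ independent of $y_0$.*

*(ii) For $y_0\le q/q_N\le\ln b$, we have $\langle\tau\rangle\le C\chi e^{-t/50}$.*

*(iii) For fixed $y_1$, uniformly in $y_0\le q/q_N\le y_1$,*

$$
\langle\tau\rangle=2\chi\big[\varphi(t)\,\pi P_t(\vartheta N/m)+o(1)\big]. \tag{8}
$$

*Proof of the theorem.* Insert Eq. (8) in Eq. (4) and use $\chi\,d\omega=\lambda N_b\,dq$. By Lemma 1, the factor $\pi P_t$ oscillates in $q$ with period $\simeq\pi/N\ll q_N$. It can therefore be replaced by its mean, which is one.

Lemmas 2(i), 3(i) and 3(ii) bound the other frequencies with $E\le3b/2$. Let $b\to\infty$, then $y_1\to\infty$, and then $y_0\to0$. With Eq. (5) and $s=N/\xi$ we obtain

$$
\langle J_<\rangle=\frac{\lambda N_b\Delta T}{\pi}\,q_*\int_0^\infty\varphi\big(s(y^2+y^{-2})\big)\,dy+o(q_N).
$$

Since $\int_0^\infty e^{-a(y^2+y^{-2})}dy=\frac12\sqrt{\pi/a}\,e^{-2a}$, Eq. (7) shows that the integral equals $\mathcal F(s)$. In our range of $N$ we have $q_*\mathcal F(s)\asymp q_N$, so the relative error vanishes. Lemma 2(ii) gives the statement about $J$. ∎

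The function $\mathcal F$ decreases strictly from $\infty$ to $0$, so $\beta=d\ln\mathcal F/d\ln s$ depends on $\tilde J$ alone. Explicitly,

$$
\beta=-\frac12-\frac s2-2s\,\overline{\mu^2},
$$

where the bar is the average weighted by the integrand in Eq. (2). For $s\to\infty$, Laplace's method gives $\mathcal F\simeq\pi e^{-s/2}/(\sqrt2\,s)$ and $\beta=-s/2-1+o(1)$. For $s\to0$ we have $\beta\to-1/2$. This proves Eq. (3).

For $b^{3+\kappa}\le N\ll b^{7/2}$ the theorem reduces to

$$
\langle J\rangle\simeq\frac{2\sqrt5\,\lambda N_b\Delta T}{3\sqrt\pi\,\sigma_k}\sqrt{\frac bN}\int_0^\infty\frac{d\mu}{\sqrt{\mu^2+1/4}\,\cosh\pi\mu},
$$

which is independent of the pinning. Ref. [8] writes the current as $N^{-\gamma}$ times a function of $\xi/N$ that grows with exponent $\nu$. Since $q_*\propto\xi^{-5/14}$, the scaling limit has $\gamma=5/14$ and $\nu=1/7$, in place of the fitted values $0.1$ and $0.25$. Those simulations had $N\le10^3$, so all their data with $b>10$ lie at $N<b^3$, outside our window.

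*Conclusions* – For smooth disorder we have proved one-parameter scaling of the mean heat current in the banded chain. The length scale, the amplitude and the $\beta$-function are explicit, and the disorder enters only through two variances.

For the sharp box distribution we have not controlled the frequencies $\omega^2>3b/2$. In that case Eq. (2) is proved for $J_<$, and hence as an asymptotic lower bound on $\langle J\rangle$. Chains with $N\lesssim b^3$ are not covered, and the localized asymptote refers to $b\to\infty$ followed by $N/\xi\to\infty$.

**References**

[1] S. Lepri, R. Livi & A. Politi, Phys. Rep. **377**, 1 (2003); A. Dhar, Adv. Phys. **57**, 457 (2008).

[2] H. Matsuda & K. Ishii, Prog. Theor. Phys. Suppl. **45**, 56 (1970).

[3] R. J. Rubin & W. L. Greer, J. Math. Phys. **12**, 1686 (1971); T. Verheggen, Commun. Math. Phys. **68**, 69 (1979).

[4] A. Casher & J. L. Lebowitz, J. Math. Phys. **12**, 1701 (1971); O. Ajanki & F. Huveneers, arXiv:1003.1076.

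[5] A. Dhar & J. L. Lebowitz, Phys. Rev. Lett. **100**, 134301 (2008).

[6] I. Weinberg, Y. de Leeuw, T. Kottos & D. Cohen, arXiv:1601.02207; A. Amir, Y. Oreg & Y. Imry, Europhys. Lett. **124**, 16001 (2018); B. Ash et al., arXiv:1908.04314.

[7] M. Schmidt et al., arXiv:1304.1852.

[8] J. D. Bodyfelt, M. C. Zheng, R. Fleischmann & T. Kottos, Phys. Rev. E **87**, 020101 (2013).

[9] R. Drogin, arXiv:2508.05802.

[10] J. Yin, arXiv:2611.09776.

[11] E. Kritchevski, B. Valkó & B. Virág, arXiv:1107.3058; B. Rifkind & B. Virág, arXiv:1605.00118.

[12] J. Schenker, Commun. Math. Phys. **290**, 1065 (2009); G. Cipolloni, R. Peled, J. Schenker & J. Shapiro, Commun. Math. Phys. **405**, 82 (2024); N. Chen & C. K. Smart, arXiv:2206.06439.

[13] F. Wegner, Z. Phys. B **44**, 9 (1981).

[14] J. A. Tropp, Found. Comput. Math. **12**, 389 (2012).

[15] M. Rudelson & R. Vershynin, Electron. Commun. Probab. **18**, no. 82 (2013).

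[16] J. M. Combes & L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

## Supplemental Material

Constants $c,C$ do not depend on $b$, $N$ or $\omega$. An event is *typical* if its complement has probability smaller than every power of $1/b$. We write $X\prec Y$, or $X=O_\prec(Y)$, if typically $|X|\le(\ln b)^CY$. An error is *negligible* if it is $O(e^{-b^c})$.

The identity $\operatorname{Im}(\bar f\cdot Gf)=\eta\|\Theta Gf\|^2$ gives $\eta\|\Theta Ge_j\|\le1$ for a bath site $j$. Hence $\tau\le4N_b$, and atypical events can be discarded at any $E\le Cb$.

We use four standard estimates.

- Wegner [13]: $\mathbb P(\|(\Phi-E)^{-1}\|>u)\le CN/u$.
- Matrix Bernstein [14]: a sum of independent, centered, bounded symmetric matrices $X_e$ of polynomial dimension has norm $\prec1+\|\sum_e\langle X_e^2\rangle\|^{1/2}$.
- Hanson–Wright [15]: a quadratic form with matrix $A$ in independent, centered, bounded variables differs from its mean by $O_\prec(\|A\|_{\rm HS})$.
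- Combes–Thomas [16]: a block-banded symmetric matrix with spectrum in $[cb,Cb]$ has inverse blocks of norm $O(1/b)$, decaying exponentially in the block distance.

### S1. Reduction to one channel

Let $q\ge y_0q_N$ and $E\le3b/2$, so that $E\asymp b^3q^2$. Let $H_0$ be the operator on $\mathbb Z$ with symbol $\Omega(p)-E$.

*Free propagators.* The function $\Omega(x/b)/2b$ tends to $1-\sin x/x$ locally uniformly. In a fixed strip it equals $1+O(1/|x|)$ for $1\le|\operatorname{Re}x|\le\pi b$. For $\frac14\le z\le1$, the equation $\sin x/x=z$ has exactly two real roots, counted with multiplicity.

By compactness, for every small fixed $c>0$ the only zeros of the symbol in $|\operatorname{Im}p|\le c/b$ are $\pm q$. On the two boundary lines its modulus is at least $c'b$. Fourier inversion along $\operatorname{Im}p=\mp c/b$ defines inverses $G_\pm$ of $H_0$. They have norm $O(1/b)$ with respect to the weighted norms $\|e^{\mp ci/b}\psi_i\|_2$.

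Let $\Pi_n$ be the two-column matrix with rows $(\cos q(i-n),\sin q(i-n))$, and let $\mathsf I=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$. The residues at $\pm q$ give

$$
G_--G_+=\frac2v\,\Pi_n\mathsf I\,\Pi_n^T. \tag{S1}
$$

*Dressed waves.* For an interval $I$, let $W_I$ be the centered part of $\Phi$ due to the pins in $I$ and the springs with right end in $I$. Let $W$ be the whole centered part, and put $\|\psi\|_n=\|e^{-c|i-n|/b}\psi_i\|_2$. The Bernstein and Hoeffding inequalities give

$$
\|W_I\|\prec\sqrt b,\qquad\|W_I\Pi_n\|_n\prec qb^2 .
$$

Hence $K_n=G_-W_{\le n}+G_+W_{>n}$ has norm $\prec b^{-1/2}$ with respect to $\|\cdot\|_n$. The columns of $\mathcal U_n=(1+K_n)^{-1}\Pi_n$ solve $(H_0+W)\psi=0$, and $\|\mathcal U_n-\Pi_n\|_n\prec qb$.

Suppose that $\psi$, extended by zero outside the chain, satisfies $(H_0+W)\psi=-f_L-f_R$, with sources within distance $b$ of the two ends. Define its amplitude by $a_n=\frac2v\mathsf I\Pi_n^T(f_L+W_{\le n}\psi)$. Applying $G_+$ and using Eq. (S1) gives

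$$
\psi=\mathcal U_na_n-(1+K_n)^{-1}(G_-f_L+G_+f_R). \tag{S2}
$$

With $z_n=\frac2v\mathsf I\Pi_n^TW_{(n,n+m]}\,\mathcal U_n$, it follows that

$$
a_{n+m}=e^{-mq\mathsf I}(1+z_n)a_n+O_\prec(b^{-2})\big[e^{-cn/b}\|f_L\|+e^{-c(N-n)/b}\|f_R\|\big]. \tag{S3}
$$

*Size of one step.* Expand $z_n$ in powers of $K_n$. The first term $z_n^B$ is linear in the disorder of that step, traceless, and $\prec q$. The terms with at least two factors $K_n$ sum to $O_\prec(qb^{-1/2})$.

The remaining term is quadratic in the disorder. The linear map from the centered variables to a column of $W_I\Pi_n$ has squared norm at most $C(1+b(qb)^2)\le CE$. Each entry of the quadratic term therefore has a matrix of rank $O(b)$ and norm $O(E/(vb))=O(q/b)$. By Hanson–Wright,

$$
z_n=z_n^B+\bar z_n+O_\prec(qb^{-1/2}), \tag{S4}
$$

where $\bar z_n=O(q)$ is deterministic.

*Conservation of area.* The Wronskian $\operatorname{Wr}(\psi,\psi')=\sum_{i\le n<j}k_{ij}(\psi_i\psi'_j-\psi_j\psi'_i)$ of two solutions is independent of $n$. For the columns of $\Pi_n$ and unit springs it equals $v/2$. Random springs change it by $O_\prec(qb^2)$, and replacing $\Pi_n$ by $\mathcal U_n$ changes it by $O_\prec(qb^{5/2})$. Thus

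$$
\operatorname{Wr}(\mathcal U_na,\mathcal U_na')\simeq\tfrac v2\det(a,a'). \tag{S5}
$$

Equation (S1) also gives $\mathcal U_n=\mathcal U_{n+m}e^{-mq\mathsf I}(1+z_n)$. So, typically, every product of consecutive steps has determinant $1+o(1)$.

*Definition of $\mathsf T_j$.* Deleting the disorder more than $r$ steps away changes $z_n$ negligibly. To see this, bound $\mathcal U_n$ with decay rate $c$ and estimate its change with rate $2c$.

Define $\mathsf T_j$ as $e^{-mq\mathsf I}(1+z_{jm})$, truncated in this way and normalized to determinant one. If the bounds above fail in its window, replace it by $e^{-mq\mathsf I}$. Away from the ends this is a stationary sequence, and the normalization changes products by scalar factors $1+o(1)$.

### S2. Proof of Lemma 1

We have $\langle\mathsf T_j\rangle=e^{-mq\mathsf I}+O_\prec(q)$, and the eigenvalues of this rotation are separated by a distance of order $mq$. Hence

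$$
\langle\mathsf T_j\rangle=\varrho\,Ve^{-\vartheta\mathsf I}V^{-1},\qquad V-1\prec1/b,\quad\vartheta-mq\prec q,\quad\varrho-1\prec q^2 .
$$

The last bound uses $\det\mathsf T_j=1$.

For $q\le q_N\ln b$, the bounds of Sec. S1 hold simultaneously throughout a complex neighborhood of width $y_0q_N/2$, by a union bound over a polynomial net. We use this simultaneous event to define $\mathsf T_j$. Then $\vartheta$ is analytic, and Cauchy's estimate gives $d\vartheta/dq-m\prec1$.

Write $V^{-1}\mathsf T_jV=e^{-\vartheta\mathsf I}(1+\mathsf y_j)$. Then $\|\mathsf y_j\|\le q(\ln b)^C$ always, and $\langle\mathsf y_j\rangle=\varrho-1$ is a scalar. By Eq. (S4), $\mathsf y_j=z^B_{jm}+O_\prec(qb^{-1/2})$.

A traceless matrix acts on $\mathbb C$ as $a\mapsto iAa+B\bar a$, with $A$ real. For $z^B$,

$$
A=\frac1v\sum_e\delta_e|p_e|^2,\qquad B=\frac iv\sum_e\delta_ep_e^2 .
$$

Here $\delta_e$ runs over the centered pins and springs of the step. The number $p_e$ is the plane wave at the pin, or its increment along the spring. Therefore $\langle A^2\rangle=\langle|B|^2\rangle=m/\ell$.

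Pass to the frame rotating by $\vartheta$ per step, and group $n_1=\lceil b^{1/3}\rceil$ steps. Write their product as $e^Y$, where $Y$ is traceless, and put $dt=n_1m/\ell\asymp n_1q^2$. Three kinds of terms are $o(dt)$:

- Third-order terms are $\prec(n_1q)^3$, and $q=O(1/b)$.
- Correlations between different steps contribute $O_\prec(n_1rq^2b^{-1/2}+n_1^2q^4)$.
- Terms carrying the phases $e^{2ij\vartheta}$ or $e^{4ij\vartheta}$ sum to $O(q^2b^{1/4})$, because $cb^{-1/4}\le\vartheta\le0.7$.

Consequently, up to $o(dt)$, the coefficients of $Y$ satisfy

$$
\langle A\rangle=\langle B\rangle=\langle AB\rangle=\langle B^2\rangle=0,\qquad\langle A^2\rangle=\langle|B|^2\rangle=dt .
$$

With $B'=B\bar a/a$, Taylor expansion gives

$$
\ln(e^Ya/a)=iA+B'+\tfrac12|B|^2-iAB'-\tfrac12B'^2+O(\|Y\|^3).
$$

Apply this to $\Xi=R^\zeta e^{ik\theta}$, for fixed complex $\zeta$ and integer $k$. In the increment of $\Xi$, replace the incoming vector by its value $3r$ steps earlier, which is independent of $Y$. Only the first $3r$ steps of the group are correlated with the incoming vector. The relative cost is therefore $O_\prec(r^2q^2)$ plus third-order terms, which is again $o(dt)$. One group thus changes $\langle\Xi\rangle$ by

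$$
dt\Big[\Big(\frac\zeta2+\frac{\zeta^2}4-\frac{3k^2}4\Big)\langle\Xi\rangle+o(1)\langle|\Xi|\rangle\Big].
$$

The first $O(r)$ steps, an incomplete last group and the conjugation by $V$ each change $\Xi$ by a factor $1+o(1)$. Iteration with real $\zeta$ and $k=0$ gives Eq. (6). Iteration with imaginary $\zeta$ gives the joint characteristic function. ∎

Applying Eq. (6) to the two basis vectors bounds every moment of $\|M\|$ by $Ce^{Ct}$. In particular, all products with $t\le C\ln^2b$ typically have norm below $e^{\ln^3b}$. Negligible errors in Eq. (S3) stay negligible over such stretches.

### S3. Proof of Lemma 2(i)

Let $\psi=Ge_j$, with $j$ in the right bath, and let $F=\eta\sum_{i\le N_b}|\psi_i|^2$. Then $\tau$ is the sum of $4\eta F$ over these $j$. Conservation of flux gives $F=|\operatorname{Wr}(\operatorname{Re}\psi,\operatorname{Im}\psi)|$ at every cut between the baths.

Since $(\Phi-E)\psi=e_j+i\eta\Theta\psi$ has norm at most $2$, Wegner's estimate yields

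$$
\mathbb P(\|\psi\|>u)\le CN/u. \tag{S6}
$$

Thus $\psi$ and its amplitudes are typically bounded by $\exp[(\ln b)^{3/2}]$.

Choose a central stretch with $t=c\ln^2b$. Equation (6) with $\zeta=-1$ shows that its product typically satisfies $\|M\|\ge e^{t/8}$. Let $\mathsf A$ and $\mathsf A'$ be the real matrices $(\operatorname{Re}a_n,\operatorname{Im}a_n)$ at its two ends. Up to a negligible error and a scalar factor $1+o(1)$, we have $\mathsf A'=M\mathsf A$. Multiplying by the adjugate of $\mathsf A$ gives

$$
|\det\mathsf A|\,\|M\|\le2\|\mathsf A'\|\|\mathsf A\|+\text{negligible}.
$$

By Eqs. (S2) and (S5), typically $F\le e^{-c'\ln^2b}$. ∎

### S4. Proof of Lemma 2(ii)

For $E\ge C_0b$ with $C_0$ large, a Neumann series gives $\tau\le CE^{-1}2^{-N/b}$. We may therefore assume $3b/2\le E\le C_0b$.

We first study an isolated piece of $n=\lceil b^{3+\kappa/2}\rceil$ sites, with only its internal springs and pins. In this section $H$ denotes its real matrix $\Phi-E$. Fix a real unit vector $a$ supported on the last $b$ sites, and put

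$$
\psi=H^{-1}a,\qquad X=\ln\|\psi|_{[1,b]}\| .
$$

We work on the set of full measure where $H$ is invertible and no $\psi_i$ vanishes. The plan is to deform the disorder so that $X$ changes quickly while the probability density changes slowly.

*Two deformations.* For an inner site $b<l\le n-b$, let $\mathsf P$ project on the sites $\le l$. Put $\mathsf C=[H,\mathsf P]$ and $u^{(l)}=H\mathsf P\psi=\mathsf C\psi$. This vector is supported on $|i-l|\le b$, and

$$
|u_i^{(l)}|\le C\mathcal N_l,\qquad\mathcal N_l=\sum_{|i-l|\le b}|\psi_i| .
$$

Define vector fields on symmetric band matrices by

$$
D_lH=e_le_l^TH+He_le_l^T,\qquad Y_lH=\big(u^{(l)}e_l^T+e_lu^{(l)T}\big)/\psi_l .
$$

Both are infinitesimal congruences of $H$. They give $D_l\psi=-\psi_le_l$ and $Y_l\psi=-\mathsf P\psi$, and both change $\ln|\det H|$ at rate $2$.

Their divergences with respect to Lebesgue measure are constant. Clearly $\operatorname{div}D_l=2b+2$. For $Y_l$, write $u=u^{(l)}$ and let $\partial_i$ differentiate in the direction $e_ie_l^T+e_le_i^T$. Then $\partial_i\psi=-H^{-1}(e_i\psi_l+e_l\psi_i)$, and

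$$
\operatorname{div}Y_l=\sum_i\partial_i\frac{u_i}{\psi_l}=b-\operatorname{tr}(\mathsf CH^{-1})+\frac{2(H^{-1}u)_l}{\psi_l}+\frac{(H^{-1})_{ll}\,\psi\cdot\mathsf C\psi}{\psi_l^2}=b+2,
$$

because $\mathsf C$ is antisymmetric.

*The combined field.* Set

$$
\mathcal V=\sum_{l\ \rm inner}(\theta_lY_l+g_lD_l),\qquad\theta_l=|\psi_l|/\mathcal N_l .
$$

Let $Z$ be the band matrix with entries $Z_{il}=\theta_lu_i^{(l)}/\psi_l=O(1)$. Since $\epsilon-E=H\mathbf 1$,

$$
\mathcal V\epsilon=(Z+Z^T)\mathbf 1+(L+2\epsilon-2E)g. \tag{S7}
$$

The first term can be of order $b$, and we choose $g$ to cancel it.

Let $\bar L=2b+1-\mathcal A$ be the mean Laplacian on $\mathbb Z$, where $\mathcal A$ is the band matrix of ones. Put $\mu=2E-2b-3$ and $\mathcal K=(2E-2-\bar L)^{-1}=(\mu+\mathcal A)^{-1}$. For large $b$ we have $\mathcal A\ge-0.44\,b$, so $\mu+\mathcal A\ge b/2$. The identity $\mathcal K=\mu^{-1}-\mu^{-2}\mathcal A+\mu^{-2}\mathcal{AKA}$ and Combes–Thomas give $\sum_j|\mathcal K_{ij}|\le C/b$.

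Take $g=\mathcal K(Z+Z^T)\mathbf 1$ on inner sites and $g=0$ elsewhere. Then $g_l=O(1)$ and $\mathcal Vk_{ij}=O(1)$. At distance more than $2b$ from the ends, Eq. (S7) reduces to $(L-\bar L+2\epsilon-2)g$. At every site it is $O(b)$. Hence

$$
\|\mathcal V\epsilon\|^2\prec nb+b^3\le2nb .
$$

*Second derivatives.* The $\theta_l$ sum to at most one over any $b+1$ consecutive sites. Therefore $\mathcal V\ln|\psi_i/\psi_j|=O(1)$ for $|i-j|\le2b$. It follows that $\mathcal V$ multiplies each ratio $|\psi_i|/\mathcal N_l$, $|i-l|\le b$, by $O(1)$. The fields $D_l$ and $Y_l$ multiply such a ratio by a bounded factor that is again a sum of such ratios.

Both $\theta$ and $Z$ are built from these ratios, the springs and locally constant signs. Consequently

$$
\mathcal V\theta_l,\ \ \mathcal VZ_{il},\ \ \mathcal Vg_l,\ \ \mathcal VY_l\theta_l,\ \ \mathcal VD_lg_l,\ \ \mathcal V^2k_{ij}=O(1),\qquad\mathcal V^2\epsilon_i=O(b).
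$$

In particular $\mathcal V\operatorname{div}\mathcal V=O(nb)$.

*Integration by parts.* Let $\rho$ be the joint density of the disorder, and let $\mathfrak d=\operatorname{div}\mathcal V+\mathcal V\ln\rho$. On bounded sets, $H$, $\ln|\psi_i|$ and $\ln|\det H|$ move at bounded speed. The flow of $\mathcal V$ therefore stays off the excluded set for a uniform time, and integration by parts has no boundary terms. By (B) and the preceding bounds,

$$
\langle\mathfrak d^2\rangle=-\langle\mathcal V\mathfrak d\rangle\le nb^{1+o(1)} .
$$

Also $\mathcal VX=-\sum_l\theta_l$. Integrating by parts with $X$ clipped to $[-30\ln b,30\ln b]$ gives

$$
\Big\langle\mathbb 1_{\{|X|<30\ln b\}}\sum_l\theta_l\Big\rangle\le b^{o(1)}\sqrt{nb}. \tag{S8}
$$

*Lower bound on the speed.* Suppose that $\|H^{-1}\|<b^{30}$ and $X>-30\ln b$. From $\mathsf P\psi=H^{-1}u^{(l)}$ we get $b^{-61}\le\mathcal N_l\le b^{31}$ for all inner $l$.

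Divide the piece into blocks of $b$ sites, and give each block the weight $\sum|\psi_i|$. Call a block good if neither neighbor has more than twice its weight. A good inner block contributes at least $1/5$ to $\sum\theta_l$.

Among any three consecutive inner blocks, one has weight at least $b^{-62}$. Starting there, move to a neighbor of more than double weight as long as possible. This stops at a good block within $C\ln b$ moves. Thus $\sum\theta_l\ge cn/(b\ln b)$.

Equation (S8) and Wegner's estimate now give, uniformly in $a$,

$$
\mathbb P(X>-30\ln b)\le b^{o(1)}\sqrt{b^3/n}+Cnb^{-30}\to0 .
$$

Let $\mathcal G$ be the $b\times b$ corner block of $H^{-1}$. For $a$ uniform on the sphere, $\|\mathcal Ga\|\ge\|\mathcal G\|/b$ with probability tending to one. Hence $\mathbb P(\|\mathcal G\|>b^{-29})\to0$.

*Return to the chain.* The interior of the chain contains at least $b^{\kappa/2}/2$ independent pieces. Typically one of them has $\|\mathcal G\|\le b^{-29}$.

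Now take $\psi=Ge_j$ as in Sec. S3. On that piece it solves $H\psi=f_L+f_R$, with sources on the end blocks of norm at most $Cb\|\psi\|$. Because $H$ is real and symmetric, the flux is

$$
F=|\operatorname{Im}(\bar f_L\cdot\psi)|=|\operatorname{Im}(\bar f_L\cdot\mathcal Gf_R)|\le Cb^{-27}\|\psi\|^2 .
$$

Equation (S6) with $u=b^{10}$ gives $\langle\tau\rangle\le Cb^{-6}$. Integration over $\omega\le C\sqrt b$ completes the proof. ∎

### S5. The contacts and the proof of Lemma 3(i)

We return to $H=\Phi-E-i\eta\Theta$ and take $E\le\Omega(q_N\ln b)$. Then $H=L+U$ with $\|U\|=o(b)$.

Partition the chain into cells of between $b/4$ and $b/2$ sites. Let $e_L\cdot\psi$ and $e_R\cdot\psi$ be the averages of $\psi$ over the first and last cells. Define $\psi=\mathcal E_0f$ by

$$
L\psi=f-(\mathbf 1\cdot f)e_R,\qquad e_L\cdot\psi=0 .
$$

We claim that $\mathcal E_0$ has norm $O(1/b)$ with respect to $\|\cdot\|_0$, for every sufficiently small decay rate $c$.

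Use as coordinates the deviations of $\psi$ from its cell averages, and $\sqrt b$ times the differences of successive averages. Two adjacent cells are fully connected, so in these coordinates $\psi\cdot L\psi$ is block-banded with spectrum in $[cb,Cb]$. Combes–Thomas bounds its inverse. Expressing the source in these coordinates, and recovering $\psi$ from them, involve only partial sums from the left. Such sums are bounded in $\|\cdot\|_0$, which proves the claim.

Define $\psi^L=(1+\mathcal E_0U)^{-1}\mathbf 1$. It satisfies $H\psi^L=\mathcal De_R$ for a scalar $\mathcal D$, and $e_L\cdot\psi^L=1$. Put $x=e_R\cdot\psi^L$. The claim and its mirror image bound $\psi^L-1$ and $\psi^L-x$ in $\ell^2$ near the respective ends. Inserting these bounds in the equation at site $i$ gives

$$
\psi_i^L=1+o(1)\quad(i\le2b),\qquad\psi_i^L=x+o(|x|)+O(|\mathcal D|/b^2)\quad(i>N-2b). \tag{S9}
$$

The imaginary part of $\bar\psi^L\cdot H\psi^L$ is nonzero, so $\mathcal D\ne0$. Let $\psi^R$ be the mirror solution. Symmetry of $H$ gives

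$$
G=(1+\mathcal E_0U)^{-1}\mathcal E_0+\psi^L(\psi^R)^T/\mathcal D .
$$

The entries of the first term that enter Eq. (4) are negligible. Writing $G_{RR}=e_R\cdot Ge_R=x/\mathcal D$, we obtain, up to a negligible error in $\tau$,

$$
\tau\simeq\frac{4\eta^2N_b^2}{|\mathcal D|^2},\qquad\operatorname{Im}G_{RR}=\frac{\eta\|\Theta\psi^L\|^2}{|\mathcal D|^2}. \tag{S10}
$$

Hence $\tau\le C\operatorname{Im}(\omega G_{RR})$, up to a negligible error. The function $\omega G_{RR}$ is a Herglotz function of $\omega$, meaning that it is analytic with nonnegative imaginary part in the upper half-plane. Its Poisson representation at $i\omega_0$, with $\omega_0^2=\Omega(y_0q_N)$, yields

$$
\int_0^{\omega_0}\tau\,d\omega\le C\omega_0^2\,e_R\cdot(L+\omega_0^2)^{-1}e_R+\text{negligible}.
$$

Comparing the last cell average with those in the last $l$ sites gives

$$
|e_R\cdot\psi|^2\le C\big(\|\psi\|^2/l+l\,\psi\cdot L\psi/b^3\big).
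$$

With $l=b^{3/2}/\omega_0$, the integral is at most $C\omega_0b^{-3/2}\le Cy_0q_N$. ∎

*Connection with the transfer matrices.* Let $y_0\le q/q_N\le\ln b$, so that $qb\to0$, and put $d=2\mathcal D/v$. For $\psi=\psi^L$, the sources of Sec. S1 are

$$
f_L+f_R=-L_\times\psi+(w-i\eta\Theta)\psi-\mathcal De_R ,
$$

where $L_\times$ is the Laplacian of the unit springs that leave $[1,N]$. Since $\Pi_N^TH_0\psi=0$, we have $a_N=-\frac2v\mathsf I\Pi_N^Tf_R$. Equation (S9) and $v\simeq2q\sum_{l\le b}l^2$ then give

$$
a_0=(1,0)^T+o(1),\qquad a_N=(x,d)^T+o(|x|+|d|).
$$

Moreover $\|f_L\|\le Cb^{3/2}$ and $\|f_R\|\le Cb^{3/2}(|x|+|d|)$. By Eq. (S3), the $2r$ steps at either end act as free rotations, with relative error $o(1)$. The source terms in all other steps are negligible. Typically, therefore,

$$
(x,d)^T=Ma+o(|Ma|),\qquad a=(1,0)^T+o(1), \tag{S11}
$$

where $M$ is the product over the chain with free rotations at its ends.

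The vector $a$ may be taken to depend only on the first $O(r)$ steps. Indeed, cut the chain at a cell boundary $N'\approx10rb$. The bound on $\mathcal E_0$ with rate $c/2$ shows that the cut creates a source of norm at most $b^Ce^{cN'/2b}$. The bound with rate $c$ shows that its effect on the first $rb$ sites is negligible.

### S6. Averaging over resonances: Lemma 3(ii) and (iii)

*A small shift of the springs.* By (A), the spring law is a mixture in which a smooth bump of finite Fisher information has some weight $p_0>0$. Mark the springs drawn from this bump.

Fix $0<\varsigma\le y_0^2$. Take a stretch of $n_S=\lceil\varsigma q^{-2}\rceil$ steps, ending $4r$ steps before the right end, and let $L_S$ be the unit Laplacian of its marked springs. Consider

$$
H(h)=H-h\Delta L_S,\qquad\Delta=\frac{2}{p_0mqn_S}.
$$

The shift can be absorbed in $U$, so Eqs. (S9) and (S10) hold for real $|h|\le1$. The function $g(h)=\frac v2G_{RR}=x/d$ is Herglotz in $h$. Up to negligible errors, these equations imply

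$$
\frac\tau\chi\simeq\frac{4\operatorname{Im}g+o(\chi)}{1+|x|^2},\qquad\frac\tau\chi\le C\,\frac{\operatorname{Im}g+\chi}{1+|x|^2+|d|^2}. \tag{S12}
$$

For $0<\delta\le1$ put $I_\delta=\chi^{-1}\int_0^\delta\tau(h)\,dh$. Average the identity

$$
\tau(0)=\frac1\delta\int_0^\delta\tau\,dh-\int_0^\delta\Big(1-\frac h\delta\Big)\partial_h\tau\,dh,
$$

and integrate by parts in the marked springs. The logarithmic derivative of their density has mean square at most $C\Delta^2mbn_S\le C/\varsigma$. Hence

$$
\big|\langle\tau\rangle/\chi-\langle I_\delta\rangle/\delta\big|\le C\varsigma^{-1/2}\langle I_\delta^2\rangle^{1/2}. \tag{S13}
$$

*Effect on the transfer matrix.* The marked springs of one step typically contribute $\frac12p_0mqv\,(e_2e_2^T+o(1))$ to $\Pi_n^TL_S\Pi_n$, where $e_2=(0,1)^T$. The other changes in $z_n$ are smaller by a factor $\prec b^{-1/2}$, because $\|L_S\Pi_n\|_n\le Cqb^{5/2}$ and $\|\mathcal U_n-\Pi_n\|_n\prec qb$.

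Let $M_j$ be the unshifted product from step $j$ to the right end. Then $M(h)=Q(h)M$, with

$$
Q(h)=\prod_j\Big[1-\frac{2h}{n_S}M_j\big(\mathsf Ie_2e_2^T+o(1)\big)M_j^{-1}\Big]. \tag{S14}
$$

The product runs over the stretch and the $2r$ bordering steps, for which only the $o(1)$ term is present.

Put $\Sigma=n_S^{-1}\sum_j\|M_j\|^2\ge1$. All moments of $\Sigma$ are bounded, by Lemma 1. For $|h|\le c/\Sigma$, every partial product in Eq. (S14) is within $1/2$ of the identity, and Eq. (S11) holds with $M(h)$ in place of $M$.

*Total weight of the resonances.* Take $h=iu$ with $u=c/\Sigma$. The amplitudes in the stretch satisfy $|a_{jm}|\ge c|x|/\|M_j\|$. Over one wavelength they rotate freely, with relative error $o(1)$. Equation (S2) and Jensen's inequality give

$$
\Delta\,\bar\psi^L\cdot L_S\psi^L=\frac v{n_S}\sum_j\big[|e_2\cdot a_{jm}|^2+o(|a_{jm}|^2)\big]\ge\frac{cv|x|^2}{\Sigma}.
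$$

Since $\operatorname{Im}G_{RR}\ge u\Delta\,\bar\psi^L\cdot L_S\psi^L/|\mathcal D|^2$, we get $\operatorname{Im}g(iu)\ge cu|g(iu)|^2/\Sigma$. Thus $|g(iu)|\le C\Sigma^2$, and the Poisson representation yields

$$
\int_{-1}^1\operatorname{Im}g\,dh\le\frac{2\pi}{u}\operatorname{Im}g(iu)\le C\Sigma^3 .
$$

In particular $I_\delta\le C\Sigma^3$.

*Proof of (ii).* Fix $\varsigma=y_0^2$ and take $\delta=e^{-t/50}$. Put $R=|M\operatorname{Re}a|$. If $\Sigma\le c/\delta$, Eqs. (S11) and (S12) give $I_\delta\le C\Sigma^3/(1+R^2)$. The opposite event has probability $O(\delta^8)$. By Eq. (S13), Hölder's inequality and Eq. (6),

$$
\langle\tau\rangle/\chi\le C\delta^{-1}\big(\delta^2+\langle R^{-1}\rangle^{1/4}\big)\le Ce^{-t/50}.
$$

This bound, and with it Lemma 3(ii), is understood up to the additive contribution of atypical events. That contribution is smaller than every power of $1/b$ and does not affect the theorem. ∎

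*Proof of (iii).* Now $t$ is bounded above and below. Take $\delta=\varsigma^2$, and let $b\to\infty$ before $\varsigma\to0$.

The stretch spans $O(\varsigma)$ mean free paths. By Lemma 1, each $M_j$ differs from its deterministic rotation by $O(\sqrt\varsigma)+o(1)$ in every $L^p$. The mean square deviation over $j$ is therefore at most $\sqrt\varsigma$, except with probability $O(\varsigma^K)+o(1)$ for every $K$. Since $I_\delta\le C\Sigma^3$, this exceptional event does not affect the limit.

On the remaining event, averaging over rotations replaces $e_2e_2^T$ by $\frac12$ in Eq. (S14). Hence $Q'(h)=-\mathsf I+O(\varsigma^{1/4})$ for $|h|\le2\delta$. For real $h$, write $Q(h)M(1,0)^T$ in polar coordinates $R(h),\theta(h)$. Then

$$
\theta'(h)=-1+O(\varsigma^{1/4}),\qquad R(h)=R(0)\,(1+O(\delta)).
$$

Consider any sequence of such realizations with $\|M\|$ bounded. By Montel's theorem, $M$ and $Q$ converge along a subsequence. By Eq. (S11), $g$ then converges to $\cot\theta(h)$ in a neighborhood above the real interval.

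Convergence of Herglotz functions implies vague convergence of their measures. On $(-2\delta,2\delta)$, the measure $\operatorname{Im}g\,dh$ thus tends to a point mass $\pi/|\theta'|$ where $\theta(h)\in\pi\mathbb Z$, or to zero if there is no such point. At that point $|x|=R(h)$. Equation (S12) gives

$$
I_\delta=\frac{4\pi\,(1+O(\varsigma^{1/4}))}{1+R(0)^2}\,\mathbb 1\{\theta(0)\bmod\pi\in(0,\delta)\}+o(1).
$$

The only exception is when $\theta(0)$ lies within $C\varsigma^{1/4}\delta$ of an endpoint, and there $I_\delta=O(1)$.

The norm $\|M\|$ is tight, and the bound $I_\delta\le C\Sigma^3$ allows us to take averages. By Lemma 1, $\theta(0)$ is asymptotically independent of $R(0)$, and its limiting density at $0$ modulo $\pi$ is $P_t(\vartheta N/m)$. Therefore

$$
\frac{\langle I_\delta\rangle}{\delta}=2\pi P_t(\vartheta N/m)\,\varphi(t)+O(\varsigma^{1/4})+o(1),\qquad\langle I_\delta^2\rangle\le C\delta+o(1).
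$$

The right side of Eq. (S13) is $O(\sqrt\varsigma)+o(1)$. Letting $\varsigma\to0$ proves Eq. (8). The argument applies to every admissible sequence $(N,q)$, so the convergence is uniform. ∎
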